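\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Primitive sets with small coefficients]
{Primitive sets of maximal size with small coefficients in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cramer, Fehr, and Stam introduced primitive sets in number fields in order to construct black-box secret sharing schemes.
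The efficiency of their schemes rests on the existence of primitive sets of maximal size with small coefficients, for which they gave numerical evidence.
In this paper, we prove that for every $m \geq 2$ the $2^m$ binary polynomials of degree less than $m$ form a primitive set modulo an irreducible polynomial of degree $m$ whose coefficients have $O(m)$ bits.
The proof uses a sieve in codimension two that is uniform in $m$.
We also determine, up to a constant factor, the proportion of polynomials with this property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lagrange interpolation over the ring of integers of a number field requires points whose differences are units.
Such sets of points were studied by Lenstra \cite{Len77}, and the known examples are small compared with the upper bound $2^m$, where $m$ is the degree of the field.
Desmedt and Frankel \cite{DF94} used them to construct {\it black-box} secret sharing schemes, that is, schemes that work in the same way over every finite abelian group.
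For $n$ players, a share in their scheme consists of $O(n)$ group elements.
Cramer and Fehr \cite{CF02} reduced this number to $O(\log n)$.

In \cite{CFS05}, Cramer, Fehr, and Stam observed that a weaker condition suffices: the product of the differences should not be divisible by any rational prime.
They called such sets {\it primitive}, and showed that in suitable orders of degree $m$ the upper bound $2^m$ is attained.
This gives shares of length $\lceil \log_2 n \rceil$, which is optimal up to an additive term of at most $2$.

The cost of this scheme depends on the bit lengths of the coefficients that describe the order and the points.
The existence proof in \cite{CFS05} does not bound these by a power of $\log n$.
Instead, a computer search in small degrees showed that one can use the binary polynomials as the points, together with a defining polynomial with very small coefficients.
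The cost of $\widetilde{O}(n^2)$ group operations announced in \cite{CFS05} for sharing a secret, as opposed to $\widetilde{O}(n^3)$ for \cite{CF02}, rests on the conjecture that small choices exist in every degree.
Cramer and Xing \cite{CX20} later developed another approach to black-box secret sharing, based on codes.
As far as we know, the problem on primitive sets has remained open.

Here we solve the problem in the form that the application requires.
Our results have the following features:
\begin{itemize}
\item
The degree $m \geq 2$ is arbitrary, and the points are exactly the $2^m$ binary polynomials.
\item
The coefficients of the defining polynomial have at most $5m + O(1)$ bits.
Alternatively, all but an arbitrarily small proportion of them can be bounded independently of $m$.
\item
A random polynomial works with probability of order $m^{-2}$, so a suitable one can be found in expected time polynomial in $2^m$.
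\end{itemize}

We do {\it not} prove the stronger statement, suggested by the examples in \cite{CFS05}, that the coefficients can always be taken from $\{0, \pm 1\}$ (see Remark \ref{rem:limit}).

\subsection{Notations}\label{subsec:notation}

Throughout, $m \geq 2$ is an integer and $p$ denotes a prime number.
For an integer $H \geq 1$, we write $\MM_m(H)$ for the set of polynomials
\[
f = X^m + a_{m-1} X^{m-1} + \dots + a_0 \in \Z[X]
\]
with $0 \leq a_i < H$ for all $i$.

For a monic $f \in \Z[X]$ of degree $m$, we put $R_f = \Z[X]/(f)$.
For a finite subset $S = \{\alpha_1, \dots, \alpha_n\}$ of $R_f$ or of $\Z[X]$, we put
\[
\Delta(S) = \prod_{i < j} (\alpha_j - \alpha_i),
\]
which is well-defined up to sign.
A subset $S$ of $R_f$ is called {\it primitive} if $\Delta(S) \notin p R_f$ for every $p$.
A subset of a primitive set is again primitive.
The elements of a primitive set are distinct modulo $2R_f$, so there are at most $2^m$ of them.

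Let $\BB_m$ be the set of the $2^m$ polynomials of degree less than $m$ with coefficients in $\{0, 1\}$.
We also regard it as a subset of $R_f$.
We say that $f$ is {\it admissible} if $\BB_m$ is primitive in $R_f$.
An admissible polynomial is irreducible (Lemma \ref{lem:criterion}), so $R_f$ is then an order in a number field of degree $m$.

\subsection{The first main result}\label{subsec:main1}

\begin{thm}\label{thm:main}
There are absolute constants $c, C > 0$ such that, for all integers $m \geq 2$ and $H \geq C \cdot 32^m$, we have
\[
\frac{c}{m^2} \leq \frac{\# \{ f \in \MM_m(H) \mid \text{$f$ is admissible} \}}{H^m} \leq \frac{C}{m^2}.
\]
\end{thm}

Combined with the construction of \cite{CFS05}, this gives the following unconditional statement.
The terminology is recalled in \S \ref{sec:app}.

\begin{cor}\label{cor:sharing}
Let $n \geq 3$ and $1 \leq t < n$.
There is a black-box secret sharing scheme for $n$ players with threshold $t$ in which each share consists of $\lceil \log_2 n \rceil$ group elements, sharing takes $O(nt \log^3 n)$ group operations, and reconstruction takes $O(t^2 \log^4 n)$ group operations.
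It can be found by a randomized algorithm that never errs and whose expected running time is polynomial in $n$.
\end{cor}

\subsection{The second main result}\label{subsec:main2}

The next theorem says that only a small proportion of the coefficients need to grow with $m$.

\begin{thm}\label{thm:bounded}
For each $0 < \eps \leq 1$, there is a constant $C_{\eps}$ with the following property.
For every $m \geq 2$, there is an admissible polynomial $X^m + a_{m-1}X^{m-1} + \dots + a_0$ such that
\[
0 \leq a_i \leq
\begin{cases}
C_{\eps} \cdot 32^m & (\text{if $i < \eps m$})\\
C_{\eps} & (\text{if $i \geq \eps m$}).
\end{cases}
\]
\end{thm}

\begin{rem}\label{rem:method}
Admissibility fails at $p$ only if $f$ modulo $p$ lies on a subscheme of codimension at least two.
For fixed $m$ and $H \to \infty$, conditions of this kind are handled by the sieve of Ekedahl \cite{Eke91}, which was developed further by Poonen \cite{Poo03} and Bhargava \cite{Bha14}.
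Our treatment of the large primes is an explicit form of their method.
The issue here is uniformity in $m$.
The codimension two bound (Lemma \ref{lem:codim2}) is trivial for exponentially many primes, and for these we need a separate estimate that is summable in $p$ uniformly in $m$ (Proposition \ref{prop:local}).
\end{rem}

\begin{rem}\label{rem:limit}
The treatment of the large primes requires coefficients that range over exponentially long intervals.
For this reason the method does not give admissible polynomials with {\it all} coefficients bounded.
The constants in this paper are effective but very large, so the results are of asymptotic interest only.
\end{rem}

\subsection{Organization of this paper}

Section \ref{sec:defn} translates admissibility into conditions at each prime.
Corollary \ref{cor:sharing} is deduced from Theorem \ref{thm:main} in \S \ref{sec:app}.
We estimate the densities of the local conditions in \S \ref{sec:local} and set up the sieve in \S \ref{sec:sieve}.
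The two theorems are proved in \S \ref{sec:proofs}.

\section{Definitions of the local conditions}\label{sec:defn}

Let $\TT_m$ be the set of monic polynomials of degree less than $m$ with coefficients in $\{0, \pm 1\}$.
Up to sign, these are exactly the differences of two distinct elements of $\BB_m$.
We put
\[
D = \prod_{g \in \TT_m} g \in \Z[X], \qquad N = \deg D.
\]
The polynomial $D$ is monic, and its complex roots have absolute value less than $2$.
Since $\# \TT_m = (3^m - 1)/2$, we have
\begin{equation}\label{eq:N}
1 \leq N \leq \frac{m 3^m}{2} \leq 4^m.
\end{equation}

\begin{defn}
A monic polynomial in $\F_p[X]$ of degree $m$ is {\it bad} if each of its irreducible factors divides $D$ modulo $p$, and {\it good} otherwise.
A monic polynomial in $\Z[X]$ of degree $m$ is {\it good at $p$} (resp.~{\it bad at $p$}) if its reduction modulo $p$ is good (resp.~bad).
\end{defn}

An irreducible polynomial of degree $m$ over $\F_p$ is good, because the elements of $\TT_m$ have smaller degree.

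\begin{lem}\label{lem:criterion}
Let $f \in \Z[X]$ be monic of degree $m$.
\begin{itemize}
\item[(1)]
If $f$ is good at every prime, then $f$ is admissible.
\item[(2)]
If $f$ is admissible, then $f$ is irreducible modulo $2$.
If moreover $m \geq 3$, then $f$ is also irreducible modulo $3$.
\end{itemize}
\end{lem}

\begin{proof}
We regard $\Delta = \Delta(\BB_m)$ as an element of $\Z[X]$.
Its image lies in $pR_f$ if and only if $f$ divides $\Delta$ in $\F_p[X]$.

(1)
The polynomials $\Delta$ and $D$ have the same irreducible factors in $\F_p[X]$.
Hence a good polynomial does not divide $\Delta$.

(2)
Let $p \in \{2, 3\}$ and suppose that $f$ is reducible modulo $p$.
Since $\{0, \pm 1\}$ maps onto $\F_p$, we have $f \equiv g g' \pmod p$ for some $g, g' \in \TT_m$.
If $g \neq g'$, then $g$ and $g'$ come from different factors of $\Delta$, so $gg'$ divides $\Delta$.
If $g = g'$ and $m \geq 3$, then $m$ is even and $\deg g = m/2 \leq m - 2$.
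In this case $Xg$ is another element of $\TT_m$, so $g^2$ divides $\Delta$.
Finally, if $m = 2$ and $p = 2$, then $\Delta \equiv X^2 (X+1)^2$ is divisible by every reducible quadratic.
In each case $f$ is not admissible.
\end{proof}

\section{An application of the main results}\label{sec:app}

We now deduce Corollary \ref{cor:sharing} from Theorem \ref{thm:main}.
The scheme is that of \cite{CFS05}; we recall it in order to count the operations.

In a black-box secret sharing scheme, the secret $s$ is an element of a finite abelian group $G$.
Each of the $n$ shares is a tuple of $\Z$-linear combinations of $s$ and of independent uniformly random elements of $G$.
The scheme has {\it threshold $t$} if the joint distribution of any $t$ shares does not depend on $s$, while $s$ is a $\Z$-linear combination of the entries of any $t+1$ shares.
None of the integer coefficients may depend on $G$.
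By a group operation we mean an addition, a negation, or the choice of a random element.

\begin{proof}[Proof of Corollary \ref{cor:sharing}]
Put $m = \lceil \log_2 n \rceil$ and $H = \lceil C \cdot 32^m \rceil$.
We choose $f \in \MM_m(H)$ at random until the coordinates of $\Delta(\BB_m) \in R_f$ with respect to $1, X, \dots, X^{m-1}$ have greatest common divisor $1$.
Each test takes time polynomial in $n$, and by Theorem \ref{thm:main} the expected number of trials is $O(m^2)$.

We fix distinct elements $\alpha_1, \dots, \alpha_n \in \BB_m$ and put $M = R_f \otimes_{\Z} G \simeq G^m$.
To share $s \in G$, we choose $r_0, \dots, r_{t-1} \in M$ uniformly at random and put
\[
\phi(Y) = r_0 + r_1 Y + \dots + r_{t-1} Y^{t-1} + (1 \otimes s) Y^t.
\]
The $i$-th share is $s_i = \phi(\alpha_i) \in M$.

If $A$ is a set of $t$ players and $s' \in G$, then adding $(1 \otimes s') \prod_{i \in A} (Y - \alpha_i)$ is a bijection from the polynomials with secret $s$ to those with secret $s + s'$.
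It preserves the shares of the players in $A$, so their distribution does not depend on the secret.

Now let $A$ be a set of $t+1$ players.
For $B \subset A$, we write $\Delta_B = \Delta(\{\alpha_i \mid i \in B\})$.
Cramer's rule gives
\begin{equation}\label{eq:cramer}
\Delta_A \otimes s = \sum_{i \in A} \pm \Delta_{A \setminus \{i\}} s_i.
\end{equation}
If $\Delta_A = \sum_{j < m} c_j X^j$, then the left side is $(c_0 s, \dots, c_{m-1} s) \in G^m$.
By primitivity there are integers $u_j$ with $\sum_j u_j c_j = 1$, and this recovers $s$.

It remains to count the operations.
The coefficients of $f$ have $O(m)$ bits, so multiplication by $X$ on $M$ takes $O(m^2)$ operations.
Multiplication by $\alpha_i$ or by $\alpha_i - \alpha_j$ therefore takes $O(m^3)$ operations.
By Horner's rule, sharing takes $O(ntm^3)$ operations.

To evaluate \eqref{eq:cramer}, we write $\delta_e = \alpha_j - \alpha_i$ for a pair $e = \{i < j\} \subset A$.
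For a nonempty $B \subset A$, we put
\[
w_B = \sum_{i \in B} \pm \Biggl( \prod_{e \cap B \neq \emptyset,\ i \notin e} \delta_e \Biggr) s_i,
\]
with the same signs as in \eqref{eq:cramer}.
Then $w_{\{i\}} = \pm s_i$ and $w_A = \Delta_A \otimes s$.
If $B$ is the disjoint union of $B'$ and $B''$, then
\[
w_B = \Biggl( \prod_{e \cap B'' \neq \emptyset,\ e \cap B' = \emptyset} \delta_e \Biggr) w_{B'}
+ \Biggl( \prod_{e \cap B' \neq \emptyset,\ e \cap B'' = \emptyset} \delta_e \Biggr) w_{B''},
\]
and the two products have at most $t \cdot \# B$ factors in total.
By halving repeatedly, we compute $w_A$ with $O(t^2 m)$ multiplications by elements $\delta_e$, that is, with $O(t^2 m^4)$ operations.
Finally, each $c_j$ has $O(t^2 m^2)$ bits.
Applying B\'ezout's identity $m - 1$ times, we can choose the $u_j$ with $O(t^2 m^3)$ bits, so the last step also takes $O(t^2 m^4)$ operations.
\end{proof}

\section{Densities of the local conditions}\label{sec:local}

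Throughout this section we work in $\F_p[X]$, and all divisors are monic.
We put $\Lambda(d) = \deg P$ if $d$ is a positive power of an irreducible polynomial $P$, and $\Lambda(d) = 0$ otherwise.
We use two standard facts (see \cite[Chapter 19]{Sho09}).
For $j \geq 1$, we have
\begin{equation}\label{eq:PNT}
\sum_{\deg d = j} \Lambda(d) = p^j,
\end{equation}
and the number of monic irreducible polynomials of degree $j$ lies between $p^j/(2j)$ and $p^j/j$.

\subsection{A lower bound for good polynomials}

\begin{lem}\label{lem:good}
Let $\gamma_p$ be the proportion of good polynomials among the monic polynomials of degree $m$ in $\F_p[X]$.
Then $\gamma_p \geq 1/(2m)$ for every $p$.
Moreover, there is an absolute constant $0 < c_0 \leq 1$ such that $\gamma_p \geq c_0$ for all $p \geq 5$.
\end{lem}

\begin{proof}
The first claim holds since irreducible polynomials are good.
In view of it, we may assume for the second claim that $m$ is large.

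Let $p \geq 5$ and $0.9 m \leq j \leq m$.
At most $N/j$ monic irreducible polynomials of degree $j$ divide $D$.
Since $5^{0.9} > 4$, we have $N \leq p^j/4$ for large $m$ by \eqref{eq:N}.
Thus at least $p^j/(4j)$ monic irreducible polynomials of degree $j$ do not divide $D$.
Their monic multiples of degree $m$ are good, and no polynomial of degree $m$ has two irreducible factors of degree at least $0.9m$.
Therefore,
\[
\gamma_p \geq \sum_{0.9m \leq j \leq m} \frac{1}{4j} \geq \frac{1}{40}. \qedhere
\]
\end{proof}

\subsection{An upper bound for bad polynomials}

We fix an integer $2 \leq k \leq m$ and a monic $f_0 \in \F_p[X]$ of degree $m$.
Let $h \in \F_p[X]$ be uniformly random of degree less than $k$, and put $f = f_0 + h$.
For every monic $d$, we have
\begin{equation}\label{eq:div}
\Pr[d \mid f] \leq p^{-\min\{k, \deg d\}}.
\end{equation}
Our aim is the following estimate, in which the constant does not depend on $m$.

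\begin{prop}\label{prop:local}
For each $0 < \eps \leq 1$, there is a constant $A_{\eps}$ such that
\[
\Pr[\text{$f$ is bad}] \leq A_{\eps} \, p^{-3/2}
\]
for all $p$, $m$, $k$, and $f_0$ as above with $k \geq \eps m$.
\end{prop}

We prepare two lemmas.
The first is useful when $p$ is exponentially large in $m$.

\begin{lem}\label{lem:codim2}
We have $\Pr[\text{$f$ is bad}] \leq N^2/p^2$.
\end{lem}

\begin{proof}
Since $m \geq 2$, a bad polynomial is divisible in $\overline{\F}_p[X]$ by $(X - \alpha)(X - \beta)$ for some roots $\alpha, \beta$ of $D$, not necessarily distinct.
There are at most $N^2$ such quadratics.
If we fix all coefficients of $h$ except the lowest two, then each quadratic divides at most one of the $p^2$ resulting polynomials $f$.
\end{proof}

For smaller $p$, the point is that a bad polynomial is very likely to have only small factors.
We exploit this by the moment method, which is familiar from the study of smooth integers.
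For an integer $b \geq 1$, we put
\[
Z_b(f) = \sum_{d \mid f,\ \deg d \leq b} \Lambda(d).
\]

\begin{lem}\label{lem:moment}
Let $r, b \geq 1$ be integers with $rb \leq k$.
Then, for every real $z > 0$, we have
\[
\EE[Z_b(f)^r] \leq r! \, b^r z^{-r} \exp(z e^z).
\]
\end{lem}

\begin{proof}
By \eqref{eq:div} and $rb \leq k$, the left side is at most
\[
\sum_{d_1, \dots, d_r} \Lambda(d_1) \cdots \Lambda(d_r) \, p^{-\deg \operatorname{lcm}(d_1, \dots, d_r)},
\]
where the $d_i$ run over the powers of irreducible polynomials with $1 \leq \deg d_i \leq b$.
Each tuple defines a partition $\pi$ of $\{1, \dots, r\}$, in which $i$ and $i'$ lie in the same block if $d_i$ and $d_{i'}$ are powers of the same irreducible polynomial.
The summand is then a product over the blocks.
We get an upper bound by dropping the requirement that different blocks have different irreducible polynomials.

There are at most $s j^{s-1}$ tuples of $s$ positive integers with maximum $j$.
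Hence a block of size $s$ contributes at most
\[
\sum_{\substack{P, j \\ j \deg P \leq b}} s j^{s-1} (\deg P)^s p^{-j \deg P}
\leq s b^{s-1} \sum_{\deg d \leq b} \Lambda(d) p^{-\deg d}
= s b^s,
\]
where we used \eqref{eq:PNT}.
It follows that $\EE[Z_b(f)^r] \leq b^r T_r$, where $T_r = \sum_{\pi} \prod_{B \in \pi} \# B$.
By the exponential formula,
\[
1 + \sum_{r \geq 1} T_r \frac{z^r}{r!} = \exp \Biggl( \sum_{s \geq 1} s \frac{z^s}{s!} \Biggr) = \exp(z e^z).
\]
All terms are nonnegative, so $T_r \leq r! \, z^{-r} \exp(z e^z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
If $p \geq 256^m$, then $N^2 \leq p^{1/2}$ by \eqref{eq:N}, and Lemma \ref{lem:codim2} gives the claim.

Suppose that $p < 256^m$.
We define $y$ by $p^y = 4^m$, so $y > 1/4$.
We put $b = \lceil 9y \rceil$.
Then $b \leq 13 y$, and therefore
\begin{equation}\label{eq:ratio}
\frac{k}{b} \geq \frac{\eps \log p}{13 \log 4} \geq \frac{\eps \log p}{20}.
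\end{equation}
If $k < b$, then $p < e^{20/\eps}$, and the claim holds as long as $A_{\eps} \geq e^{30/\eps}$.
So we may assume that $r = \lfloor k/b \rfloor$ is at least $1$.

For each irreducible factor $P$ of $D$ in $\F_p[X]$, let $d_P$ be the least power of $P$ whose degree exceeds $b$.
There are at most $N$ such $P$.
By \eqref{eq:div}, the probability that some $d_P$ divides $f$ is at most
\[
N p^{-b} \leq 4^m \cdot 4^{-9m} = 256^{-2m} \leq p^{-2}.
\]

If $f$ is bad and no $d_P$ divides $f$, then every power of an irreducible polynomial that divides $f$ has degree at most $b$.
This means that $Z_b(f) = m$.
We apply Markov's inequality and Lemma \ref{lem:moment} with $z = e^{40/\eps}$.
Since $r! \, b^r \leq (rb)^r \leq m^r$, we obtain
\[
\Pr[Z_b(f) = m] \leq z^{-r} \exp(z e^z).
\]
By \eqref{eq:ratio}, we have $r \geq (\eps \log p)/20 - 1$, so $z^{-r} \leq z p^{-2}$.
Altogether,
\[
\Pr[\text{$f$ is bad}] \leq \bigl(1 + z \exp(z e^z)\bigr) p^{-2},
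\]
and $z$ depends only on $\eps$.
\end{proof}

\section{Sieve ingredients}\label{sec:sieve}

We return to $\Z[X]$.
Let $Q, H \geq 1$ and $2 \leq k \leq m$ be integers, and let $f_0 \in \MM_m(Q)$.
We consider the random polynomial
\begin{equation}\label{eq:random}
f = f_0 + Q \, (h_0 + h_1 X + \dots + h_{k-1} X^{k-1}),
\end{equation}
where the $h_i$ are independent and uniformly distributed in $\{0, 1, \dots, H-1\}$.
Then $f \in \MM_m(QH)$.

\subsection{The large primes}

As in \cite{Eke91}, we eliminate one variable in order to restrict the primes at which $f$ can be bad.
To keep the eliminant small, we use only two of the $m$ roots of $f$.

\begin{lem}\label{lem:large}
Suppose that $H \geq m^3 2^m Q$.
Then the probability that $f$ is bad at some prime $p > H/m$ is at most $3mN^3/H$.
\end{lem}

\begin{proof}
We write $f = \sum_{i=0}^m a_i X^i$ with $a_m = 1$, and introduce the divided difference
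\[
f[U, V] = \sum_{i=1}^m a_i \sum_{u + v = i-1} U^u V^v \in \Z[U, V].
\]
It satisfies $f(X) = f(U) + (X - U) f[U, X]$.
Let $\xi_1, \dots, \xi_N$ be the complex roots of $D$, listed with multiplicity.
We put
\[
E = \prod_{i=1}^N \prod_{j=1}^N f[\xi_i, \xi_j].
\]
This is an algebraic integer fixed by every Galois automorphism, so $E \in \Z$.
It does not depend on $h_0$.

We claim that $p \mid E$ if $f$ is bad at $p$.
Choose a prime $\mathfrak{P}$ above $p$ in the splitting field of $D$.
As $D$ is monic, its roots modulo $\mathfrak{P}$ are the reductions of the $\xi_i$.
If $f$ is bad at $p$, then $(X - \xi_i)(X - \xi_j)$ divides $f$ modulo $\mathfrak{P}$ for some $i$ and $j$.
Then $X - \xi_j$ divides $f[\xi_i, X]$ modulo $\mathfrak{P}$, so $f[\xi_i, \xi_j] \in \mathfrak{P}$.
This proves the claim.

For fixed $h_2, \dots, h_{k-1}$, each factor of $E$ is the sum of $Qh_1$ and a constant, so it vanishes for at most one value of $h_1$.
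Hence $\Pr[E = 0] \leq N^2/H$.

Now we fix $h_1, \dots, h_{k-1}$ such that $E \neq 0$.
Since $|\xi_i| < 2$, we have
\[
|f[\xi_i, \xi_j]| \leq m 2^m QH \leq (H/m)^2.
\]
Therefore $E$ has at most $2N^2$ prime divisors $p > H/m$.
Such a prime is larger than $Q$, so it does not divide $Q$.
If $f$ is bad at $p$, then $f$ vanishes at one of the at most $N$ roots of $D$ in $\overline{\F}_p$.
This confines $h_0$ to at most $N$ residue classes modulo $p$, and each class contains at most $\lceil H/p \rceil \leq m$ possible values of $h_0$.
The total probability is thus at most
\[
\frac{N^2}{H} + 2N^2 \cdot \frac{Nm}{H} \leq \frac{3mN^3}{H}. \qedhere
\]
\end{proof}

\subsection{The key proposition}

The following reduces both main theorems to conditions at finitely many primes, and this finite set does not depend on $m$.

\begin{prop}\label{prop:key}
For each $0 < \eps \leq 1$, there are a squarefree integer $Q$ divisible by $6$ and a constant $K$, both depending only on $\eps$, with the following property.
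Suppose that
\[
\max\{2, \eps m\} \leq k \leq m, \qquad H \geq K \cdot 32^m,
\]
and that $f_0 \in \MM_m(Q)$ is good at every prime dividing $Q$.
Then the polynomial \eqref{eq:random} is admissible with probability at least $1/2$.
\end{prop}

\begin{proof}
Let $A_{\eps}$ be as in Proposition \ref{prop:local}.
We choose $p_0 \geq 3$ such that
\[
e A_{\eps} \sum_{p > p_0} p^{-3/2} \leq \frac{1}{4},
\]
and let $Q$ be the product of the primes up to $p_0$.
By \eqref{eq:N} we have $N^3 \leq m^3 27^m$, so there is a constant $K$ such that
\[
K \cdot 32^m \geq \max\{m^3 2^m Q, \ 12 m N^3\}
\]
for all $m \geq 2$.

By Lemma \ref{lem:criterion}(1), it is enough to show that $f$ is good at all primes with probability at least $1/2$.
If $p \leq p_0$, then $f \equiv f_0 \pmod p$, so $f$ is good at $p$.

Suppose that $p_0 < p \leq H/m$.
The vector $(Qh_0, \dots, Qh_{k-1})$ takes any given value modulo $p$ with probability at most
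\[
\left( \frac{1}{p} + \frac{1}{H} \right)^k \leq \left( 1 + \frac{1}{m} \right)^m p^{-k} \leq e p^{-k}.
\]
By Proposition \ref{prop:local}, $f$ is bad at $p$ with probability at most $e A_{\eps} p^{-3/2}$.
The sum over these primes is at most $1/4$.

By Lemma \ref{lem:large}, the primes $p > H/m$ contribute at most $1/4$ as well.
This proves the proposition.
\end{proof}

\section{The proofs of the main results}\label{sec:proofs}

\subsection{The proof of Theorem \ref{thm:main}}

Let $Q$ and $K$ be as in Proposition \ref{prop:key} for $\eps = 1$.
Both are absolute constants.
We take $C \geq \max\{4, 2Q(K+1)\}$, and let $H \geq C \cdot 32^m$.
Then $H' = \lfloor H/Q \rfloor$ satisfies $H' \geq K \cdot 32^m$ and
\[
\left( \frac{QH'}{H} \right)^m \geq \left( 1 - \frac{Q}{H} \right)^m \geq \frac{1}{2}.
\]

Let $w$ be the number of prime divisors of $Q$.
By Lemma \ref{lem:good} and the Chinese remainder theorem, the number of $f_0 \in \MM_m(Q)$ that are good at every prime dividing $Q$ is at least $c_0^{w} Q^m/(4m^2)$.
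For each such $f_0$, we apply Proposition \ref{prop:key} with $k = m$ and with $H'$ in place of $H$.
It gives at least $(H')^m/2$ admissible polynomials in $\MM_m(H)$ that are congruent to $f_0$ modulo $Q$.
Hence the proportion of admissible polynomials in $\MM_m(H)$ is at least $c_0^w/(16 m^2)$.
This is the lower bound.

The upper bound is trivial for $m = 2$, since $C \geq 4$.
Let $m \geq 3$.
By Lemma \ref{lem:criterion}(2), an admissible polynomial is irreducible modulo $2$ and modulo $3$.
It therefore lies in one of at most $6^m/m^2$ residue classes modulo $6$.
Each class contains at most $(H/6 + 1)^m$ elements of $\MM_m(H)$.
Since $H \geq 6m$, the proportion is at most
\[
\frac{1}{m^2} \left( 1 + \frac{6}{H} \right)^m \leq \frac{e}{m^2},
\]
as required. \qed

\subsection{The proof of Theorem \ref{thm:bounded}}

Let $Q$ and $K$ be as in Proposition \ref{prop:key} for the given $\eps$.
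By the Chinese remainder theorem, there is an $f_0 \in \MM_m(Q)$ that is irreducible modulo every prime dividing $Q$.
It is good at these primes.

We apply Proposition \ref{prop:key} with $k = \max\{2, \lceil \eps m \rceil\}$ and $H = \lceil K \cdot 32^m \rceil$.
We obtain an admissible polynomial whose coefficients satisfy $0 \leq a_i < QH$ for $i < k$, and $0 \leq a_i < Q$ for $k \leq i < m$.
If $k = \lceil \eps m \rceil$, these are the required bounds.
Otherwise $m \leq 1/\eps$, and then all the coefficients are bounded in terms of $\eps$ alone.
In both cases the theorem follows. \qed

\end{document}
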